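\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\cETR}{\ensuremath{\exists\RR}}
\newcommand{\PPA}{\ensuremath{\mathrm{PPA}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\BU}{\ensuremath{\mathrm{BU}}}
\newcommand{\BUA}{\ensuremath{\mathrm{BU}_a}}
\newcommand{\CH}{\ensuremath{\mathrm{CH}}}
\newcommand{\CHA}{\ensuremath{\mathrm{CH}_a}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Simple Exact Reduction from the\\ Borsuk-Ulam Theorem to Consensus Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
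\maketitle

\begin{abstract}
  A consensus halving for $N$ measures on $[0,1]$ uses at most $N$
  cuts to split the interval into two sets that have the same size in
  each measure. Batziou, Hansen and H{\o}gh proved that, for measures
  described by algebraic circuits, finding a point close to an exact
  consensus halving is complete for $\BUA$, the strong approximation
  class of the Borsuk-Ulam theorem. We give a short and elementary
  proof of their theorem. The simplification comes from having no
  error to control: an agent whose density vanishes on an interval
  detects the sign of a number exactly, however small the number
  is. The proof therefore needs no real algebraic geometry, and it
  shows that the exact consensus halving problem is $\BU$-complete,
  even for piecewise linear densities.
\end{abstract}

\section{Introduction}
Topological existence theorems give rise to total search problems whose
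solutions may all be irrational. There are two ways to make such a
problem discrete. A \emph{weak} approximation is a point that nearly
satisfies the defining equations, and a \emph{strong} approximation is
a point near one that satisfies them exactly. For the Brouwer fixed
point theorem, Etessami and Yannakakis~\cite{EY10} captured the exact
problem and its strong approximation by the classes $\FIXP$ and
$\FIXP_a$. This paper is about the corresponding classes for the
Borsuk-Ulam theorem.

\subsection{The Borsuk-Ulam Theorem}
Write $S^n_p=\{x\in\RR^{n+1} : \|x\|_p=1\}$. By the Borsuk-Ulam
theorem~\cite{Bor33}, for every continuous $F\colon S^n_p\to\RR^n$ the
equation $F(x)=F(-x)$ has a solution. Deligkas, Fearnley, Melissourgos
and Spirakis~\cite{DFMS21} based the class $\BU$ on the problem of
solving this equation when $F$ is given by an algebraic
circuit. Batziou, Hansen and H{\o}gh~\cite{BHH21} proposed piecewise
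linear (PL) reductions as the reductions for $\BU$, and studied the
class $\BUA$ of the associated strong approximation problems.

\subsection{Consensus Halving}
Suppose that each of $N$ agents has a measure on $[0,1]$ given by a
density. It is always possible to make at most $N$ cuts and label the
pieces $+$ and $-$ so that every agent assigns the same measure to the
two labels~\cite{HR65,SS03}. We write $\CH$ for the problem of finding
such a division. Weak approximation is $\PPA$-complete for piecewise
constant densities~\cite{FG18,FG19}, even with constant
error~\cite{DFHM22}. Deligkas et al.~\cite{DFMS21} showed that the
exact problem is $\FIXP$-hard and belongs to $\BU$, and they
conjectured that it is $\BU$-complete.

\subsection{Our Results}
We give a new proof of the main theorem of~\cite{BHH21}.
\begin{theorem}[Batziou, Hansen and H{\o}gh]
  \label{THM:approx}
  Strong approximation of $\CH$ is complete for $\BUA$.
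\end{theorem}
It turns out to be easier to prove the following stronger statement.
\begin{theorem}
  \label{THM:exact}
  $\CH$ is complete for $\BU$ under PL-reductions. Hardness holds
  already for piecewise linear densities.
\end{theorem}
Theorem~\ref{THM:exact} confirms the conjecture of~\cite{DFMS21},
which to our knowledge has remained open. The only result that we use
without proof is the Borsuk-Ulam theorem itself.

\subsection{Comparison to previous work}
We keep the layout introduced by Filos-Ratsikas and
Goldberg~\cite{FG18,FG19} and streamlined by Filos-Ratsikas,
Hollender, Sotiraki and Zampetakis~\cite{FHSZ20}. One region of the
interval encodes a point, several other regions each evaluate a
circuit at that point, and feedback agents force the outputs to
balance. Several evaluations are needed because a few stray cuts may
spoil some of them. As in~\cite{BHH21}, we use $2n+1$ evaluations and
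let the correct ones outvote the rest.

For the vote to work, a nonzero output must carry full weight even if
it is tiny. In~\cite{BHH21} each feedback agent has her mass
concentrated in spikes of width $\delta$, so the vote shows only that
the output is at most $\delta$ in absolute value. Quantifier
elimination over the reals then shows that, for a doubly exponentially
small $\delta$, the encoded point is near a true zero. We instead pass
each output through an agent whose density has a gap, and we place the
mass of the feedback agent in the gap. Any nonzero output pushes the
cut out of the gap, so the vote shows that the output \emph{is} zero.

Agents with such a gap are familiar from the Boolean and comparison
gates used for weak approximation~\cite{FFGZ18,FG18,DFHM22}. The
equation that our agent enforces is, up to an affine change of
variables, the Heaviside pseudogate that Filos-Ratsikas, Hansen,
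H{\o}gh and Hollender~\cite{FHHH21} use to prove membership in
$\FIXP$. Our main observation is that this gate, placed in front of
the vote, makes the reduction exact.

Two further choices shorten the proof. First, we encode a point of the
sphere directly by $n+1$ intervals, as Deligkas, Filos-Ratsikas and
Hollender~\cite{DFH22} do for non-additive valuations. This avoids the
passage in~\cite{BHH21} from spheres to balls, and the separate
analyses of solutions with and without stray cuts. Second, all our
gates are odd functions, like the linear gates of~\cite{FHSZ20}. We can
then use the label encoding of that paper throughout, together with
its device of giving each evaluation a private constant $\pm1$, and we
never track the order of the labels. Multiplication is reduced to
squaring by a linear density, as in~\cite{DFMS21,BHH21}; we use the odd
function $a|a|$ for this purpose.

\subsection{Organization of Paper}
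Section~\ref{SEC:prelim} gives the definitions and shows that $\CH$
belongs to $\BU$. Section~\ref{SEC:normal} puts Borsuk-Ulam instances
into a normal form. Section~\ref{SEC:CH} contains the reduction and
the proofs of both theorems.

\section{Preliminaries}
\label{SEC:prelim}

\subsection{Algebraic Circuits}
An \emph{algebraic circuit} is an acyclic circuit with rational
constants and gates from $\{+,-,\ast,\div,\max,\min\}$. It computes a
function on a set if no input from that set causes a division by
zero. It is a \emph{PL circuit} if it has no divisions and one argument
of every multiplication is a constant. We write
\[
  T(w)=\max(-1,\min(w,1))
\]
for truncation to $[-1,1]$.

\subsection{Reductions between search problems}
A real-valued search problem $\Pi$ assigns to each instance $I$, which
is a string, a domain $D_I\subseteq[-1,1]^{d_I}$ and a set of solutions
in $D_I$. All our problems are \emph{total $\cETR$ search problems}:
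every instance has a solution, $d_I$ is computable in polynomial time,
and membership in the domain and in the solution set can be tested in
polynomial time with unit-cost real arithmetic and comparisons.

The \emph{strong approximation problem} $\Pi_a$ takes $I$ and a
positive integer $k$ in unary. It asks for a point of $[-1,1]^{d_I}$,
with coordinates that are multiples of $2^{-k-1}$, within
$\ell_\infty$-distance $2^{-k}$ of a solution of $I$.

A \emph{PL-reduction} from $\Pi$ to $\Gamma$ computes from $I$, in
polynomial time, an instance $I'$ of $\Gamma$ and a PL circuit that
takes every solution of $I'$ to a solution of $I$.\footnote{As for the
  SL-reductions of~\cite{EY10}, the circuit is constrained only on
  solutions. The wording in~\cite{BHH21} also has it map $D_{I'}$ into
  $D_I$. This makes no difference to Theorem~\ref{THM:approx}: our
  convention can only enlarge the class for which we prove hardness,
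  and the reduction in Proposition~\ref{PROP:member} does map domain
  to domain.} Such reductions compose.

\begin{lemma}
  \label{LEM:approx}
  If $\Pi$ PL-reduces to $\Gamma$, then $\Pi_a$ reduces to $\Gamma_a$
  in polynomial time.
\end{lemma}
\begin{proof}
  Let the PL circuit have description length $\ell$. Each gate
  multiplies a bound on the Lipschitz constants of the earlier gates
  by at most $2^\ell$, so the circuit is $2^{\ell^2}$-Lipschitz. On a
  rational input the same growth bound holds for the magnitudes of the
  values and for a common denominator, so the circuit can be evaluated
  exactly in polynomial time. Evaluate it at a point within
  $2^{-k-1-\ell^2}$ of a solution of $I'$, and round each coordinate to
  the nearest multiple of $2^{-k-1}$ in $[-1,1]$.
\end{proof}

\subsection{The Borsuk-Ulam theorem and \texorpdfstring{$\BU$}{BU}}
\begin{definition}[\cite{BHH21}]
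  In a \emph{basic} $\BU$ problem, each instance yields in polynomial
  time an algebraic circuit computing a function
  $F\colon S^n_\infty\to\RR^n$, and the solutions are the points
  $x\in S^n_\infty$ with $F(x)=F(-x)$. A total $\cETR$ search problem is
  in $\BU$ if it PL-reduces to a basic one. A discrete search problem
  is in $\BUA$ if it reduces in polynomial time to $\Pi_a$ for some
  $\Pi\in\BU$.
\end{definition}

\subsection{Consensus Halving}
A point $z\in S^N_1$ describes a labeling $\sigma_z$ of $[0,1]$: put
$t_j=\sum_{k\le j}|z_k|$ and let $\sigma_z=\sgn(z_j)$ on
$(t_{j-1},t_j)$. A \emph{cut} is a point where the label changes, so
there are at most $N$ cuts. We say that an interval \emph{contains} a
cut only if the cut lies in its interior. If $\mu$ is a measure with a
density, and $H(t)=\mu([0,t])$ is its distribution function, then the
\emph{discrepancy} of $\mu$ is
\begin{equation}
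  \label{EQ:disc}
  \Delta_z(\mu)=\int\sigma_z\,d\mu
  =\sum_{j=1}^{N+1}\Bigl[H\bigl(t_{j-1}+\max(z_j,0)\bigr)
                        -H\bigl(t_{j-1}+\max(-z_j,0)\bigr)\Bigr].
\end{equation}
Thus a circuit for $H$ gives a circuit for $z\mapsto\Delta_z(\mu)$, and
a PL circuit gives a PL circuit.

\begin{definition}
  An instance of $\CH$ lists algebraic circuits for the distribution
  functions of measures $\mu_1,\dots,\mu_N$ on $[0,1]$ that have
  densities. Its solutions are the points $z\in S^N_1$ with
  $\Delta_z(\mu_i)=0$ for all $i$.
\end{definition}

Membership in $\BU$ follows by the argument of~\cite{SS03,DFMS21},
which we adapt to the domain $S^N_\infty$.
\begin{proposition}
  \label{PROP:member}
  $\CH$ is total and belongs to $\BU$.
\end{proposition}
\begin{proof}
  For $x\in S^N_\infty$ define $z=\pi(x)$ one coordinate at a time by
  \[
    z_j=\max(-r_j,\min(x_j,r_j)), \qquad\text{where } r_j=1-\textstyle\sum_{k<j}|z_k|.
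  \]
  By induction $\sum_{k\le j}|z_k|=\min(1,\sum_{k\le j}|x_k|)$. Since
  $\|x\|_1\ge1$, we have an odd map $\pi\colon S^N_\infty\to S^N_1$
  computed by a PL circuit. Put $F_i(x)=\Delta_{\pi(x)}(\mu_i)$, which
  has a circuit by~\eqref{EQ:disc}. The function $F$ is odd, so
  $F(x)=F(-x)$ holds exactly when $\pi(x)$ is a consensus halving. Such
  an $x$ exists by the Borsuk-Ulam theorem, and solutions can be
  tested using~\eqref{EQ:disc}.
\end{proof}
Composition with $\pi$ also PL-reduces the Borsuk-Ulam problem on the
$\ell_1$-sphere to a basic $\BU$ problem. Our hardness result therefore
applies equally to $\BU$ as defined in~\cite{DFMS21}.

\section{A Normal Form for \texorpdfstring{$\BU$}{BU}}
\label{SEC:normal}
The reduction will use only the \emph{signs} of the numbers
$F_i(x)-F_i(-x)$. We show that two kinds of gates suffice to compute
them.

\begin{definition}
  An \emph{odd circuit} is an acyclic circuit with inputs
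  $x_1,\dots,x_{n+1},s\in[-1,1]$, no constants, and gates of the
  following kinds:
  \begin{itemize}
  \item \emph{linear gates} $u=T(-\alpha a-\beta b)$, where
    $\alpha,\beta\in[0,1]$ are rational and $a,b$ are inputs or gates;
  \item \emph{square gates} $u=-a|a|$, where $a$ is a gate (not an input).
  \end{itemize}
\end{definition}
All values in an odd circuit $C$ lie in $[-1,1]$, and
$C(-x,-s)=-C(x,s)$. In the next proof we remove divisions by carrying
numerators and denominators, as in~\cite{EY10,BHH21}. A fraction can be
scaled freely, so the same step also keeps all values in $[-1,1]$.

\begin{lemma}
  \label{LEM:normal}
  Given an algebraic circuit computing $F\colon S^n_\infty\to\RR^n$, let
  $G(x)=F(x)-F(-x)$. One can construct in polynomial time an odd
  circuit $C$ with $n$ outputs such that
  \[
    \sgn C_i(x,s)=\sgn G_i(x)
    \qquad\text{for all } x\in S^n_\infty,\ s\in\{-1,1\},\ 1\le i\le n.
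  \]
\end{lemma}
\begin{proof}
  It suffices to treat $s=1$, because then $C_i(x,-1)=-C_i(-x,1)$ has
  the sign of $-G_i(-x)=G_i(x)$.

  Linear gates can negate, and hence can compute $T(\alpha a+\beta b)$
  for all rational $\alpha,\beta\in[-1,1]$. Since $s=1$, they also
  provide every rational constant in $[-1,1]$. For $a,b\in[-1,1]$ we
  obtain in turn
  \begin{gather*}
    \max(a,0)=T(a-1)+1,\qquad |a|=\max(a,0)+\max(-a,0),\\
    \max(a,b)=\tfrac{a+b}{2}+\bigl|\tfrac{a-b}{2}\bigr|,\qquad
    \min(a,b)=\tfrac{a+b}{2}-\bigl|\tfrac{a-b}{2}\bigr|,\qquad
    ab=\bigl|\tfrac{a+b}{2}\bigr|^2-\bigl|\tfrac{a-b}{2}\bigr|^2,
  \end{gather*}
  each with a constant number of gates. The two squares come from
  square gates applied to gates with nonnegative values.

  Now go through the circuit for $G$ and represent each value as $p/q$,
  where $p\in[-1,1]$ and $q\in(0,1]$ are computed by $C$. An input is
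  $x_i/1$. For a constant $c$ take $q=1/\max(1,|c|)$ and $p=cq$. For the
  gates, with $\circ\in\{+,-,\max,\min\}$, use
  \[
    \frac pq\circ\frac{p'}{q'}=\frac{(pq'/2)\circ(p'q/2)}{qq'/2},\qquad
    \frac pq\ast\frac{p'}{q'}=\frac{pp'}{qq'},\qquad
    \frac pq\div\frac{p'}{q'}=\frac{pq'p'}{qp'p'}.
  \]
  In the last case $p'\neq0$, since the circuit does not divide by zero
  on $S^n_\infty$. So each new numerator lies in $[-1,1]$ and each new
  denominator in $(0,1]$. Let $C_i$ be the numerator of $G_i$.
\end{proof}

\section{Consensus Halving}
\label{SEC:CH}
Fix an instance $F\colon S^n_\infty\to\RR^n$ of a basic $\BU$ problem,
and take $G$ and $C$ from Lemma~\ref{LEM:normal}. We construct an
instance of $\CH$ in which every solution encodes a zero of $G$.

\subsection{Overview of the Reduction}
Feed each of the $n$ outputs of $C$ into a gate of a third kind, a
\emph{sign gate}. Its task is to take the value $-\sgn(a)$ whenever its
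argument $a$ is nonzero. Let $m$ be the resulting number of gates. Make
$2n+1$ \emph{copies} of this circuit. The copies share the inputs
$x_1,\dots,x_{n+1}$, and each has its own input $s$. We write $y_{ij}$
for the $i$th sign gate of copy $j$.

We work on an interval $[0,M]$, to be scaled to $[0,1]$ at the end. Each
input receives a unit interval, its \emph{cell}. Each gate receives an
interval of length~$3$, its \emph{block}, and the middle third of the
block is the cell of the gate. The input cells and the blocks are laid
side by side in any order, so $M=n+1+(2n+1)(1+3m)$.

For an input or gate $u$, let $\lambda_u$ be Lebesgue measure on its
cell. For a gate $u$, let $\Lambda_u$ be Lebesgue measure on its block,
and let $\nu_u$ be the measure on its cell whose density is $4$ times
the distance to the midpoint. The total masses of $\lambda_u$,
$\Lambda_u$ and $\nu_u$ are $1$, $3$ and $1$.

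Given a labeling, with discrepancy $\Delta$, the \emph{value} of $u$ is
$\Delta(\lambda_u)\in[-1,1]$. We denote the value by $u$ as well. A cell
that contains no cut has value $\pm1$.

\subsection{Construction of Gates}
There is one agent for each gate of each copy, and one feedback agent
for each $i=1,\dots,n$. This makes $N=(2n+1)m+n$ agents. The table
gives their measures, all of which are nonnegative. It also spells out
the condition $\Delta(\mu)=0$, where $w_u=\Delta(\Lambda_u)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Agent & Measure $\mu$ & Condition $\Delta(\mu)=0$\\
\midrule
linear gate $u=T(-\alpha a-\beta b)$ & $\Lambda_u+\alpha\lambda_a+\beta\lambda_b$ & $w_u=-\alpha a-\beta b$\\
square gate $u=-a|a|$ & $\Lambda_u+\nu_a$ & $w_u=-\Delta(\nu_a)$\\
sign gate $u$ with argument $a$ & $(\Lambda_u-\lambda_u)+\lambda_a$ & $w_u=u-a$\\
feedback agent $i$ & $\sum_{j}\lambda_{y_{ij}}$ & $\sum_{j}y_{ij}=0$\\
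\bottomrule
\end{tabular}
\end{center}
The sketch shows the density of the agent of a sign gate, with a single
cut in her block. If $a>0$, she needs a surplus of the label $-$ on the
outer thirds of the block. However small this surplus is, the whole
middle third must be labeled~$-$.
\begin{center}
\begin{tikzpicture}[scale=1.3]
\draw (-0.5,0) -- (6.5,0);
\draw[fill=black!12] (0,0) rectangle (1,0.5);
\draw[fill=black!12] (3,0) rectangle (4,0.5);
\draw[fill=black!12] (5,0) rectangle (6,0.5);
\node at (2,0.25) {$\cdots$};
\node[below] at (0.5,0) {\small $a>0$};
\node[below] at (4.5,0) {\small $u=-1$};
\draw[dashed] (5.15,-0.2) -- (5.15,0.95);
\node at (4.9,0.75) {$-$};
\node at (5.4,0.75) {$+$};
\end{tikzpicture}
\end{center}
One calculation covers all three kinds of gates.

\begin{lemma}
  \label{LEM:block}
  If the block of a gate $u$ contains exactly one cut, then $u=T(w_u)$
  and $\Delta(\nu_u)=u|u|$.
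\end{lemma}
\begin{proof}
  Put the origin at the midpoint of the block, and let $r$ be the
  distance from the origin to the cut. The interval $(-r,r)$ carries a
  single label $e\in\{-1,1\}$, while points $t$ and $-t$ of the block
  with $|t|>r$ carry opposite labels. So every measure $\mu$ on the
  block with an even density has $\Delta(\mu)=e\,\mu([-r,r])$. In
  particular $w_u=2er$, $u=e\min(1,2r)$ and
  $\Delta(\nu_u)=e\min(1,2r)^2$.
\end{proof}

\subsection{Describing valuation functions as circuits}
\label{SEC:describe}
For a unit interval with midpoint $c$, put $\tau=T(2(t-c))$. As
functions of $t$, the distribution functions of the densities $1$ and
$4|t-c|$ on this interval are $(1+\tau)/2$ and $(1+\tau|\tau|)/2$. The
first has a PL circuit and the second an algebraic circuit. The
distribution function of each agent is a nonnegative rational
combination of these. Substituting $Mt$ for $t$ moves all measures to
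$[0,1]$, and dividing by the total mass makes each agent's measure a
probability measure if desired. The instance is thus constructed in
polynomial time, and its densities are piecewise linear.

\subsection{Reduction and Correctness}

\begin{lemma}
  \label{LEM:correct}
  In every consensus halving of this instance, the values
  $x=(x_1,\dots,x_{n+1})$ of the shared inputs satisfy
  $x\in S^n_\infty$ and $G(x)=0$.
\end{lemma}
\begin{proof}
  The agent of a gate has more than half of her mass in the block of
  that gate: $3$ out of at most $5$ for a linear gate, $3$ out of $4$
  for a square gate, and $2$ out of $3$ for a sign gate. Hence every
  block contains a cut. Choose one cut in each block, and call all
  other cuts \emph{free}. There are at most $N-(2n+1)m=n$ free cuts.

  One of the $n+1$ cells of $x_1,\dots,x_{n+1}$ therefore contains no
  cut, which gives $x\in S^n_\infty$. Likewise, at least $n+1$ of the
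  $2n+1$ copies have no free cut in their blocks or in the cell of
  their input $s$. Call these copies \emph{good}.

  In a good copy we have $s=\pm1$, and Lemma~\ref{LEM:block} applies to
  every gate. Recall that the argument of a square gate is a gate of
  the same copy. The first three conditions in the table thus give
  \[
    u=T(-\alpha a-\beta b),\qquad u=-a|a|,\qquad u=T(u-a),
  \]
  respectively. By the first two equations the copy evaluates $C(x,s)$
  correctly. The third forces $u=-\sgn(a)$ whenever $a\ne0$. Indeed, if
  $a>0$ and $u>-1$ then $T(u-a)<u$, and the case $a<0$ is symmetric.

  Suppose that $G_i(x)\neq0$ for some $i$. By Lemma~\ref{LEM:normal},
  every good copy $j$ has $y_{ij}=-\sgn G_i(x)$, whichever sign its
  input $s$ has. The other copies have $|y_{ij}|\le1$. Therefore
  \[
    \Bigl|\sum_{j=1}^{2n+1}y_{ij}\Bigr|\ge(n+1)-n>0,
  \]
  which violates the condition of feedback agent $i$.
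\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
  Membership is Proposition~\ref{PROP:member}. For hardness, map a
  solution $z$ of the instance above to the point $x$ with
  $x_i=\Delta_z(\lambda_{x_i})$. By~\eqref{EQ:disc} and
  Section~\ref{SEC:describe}, a PL circuit for this map can be
  constructed in polynomial time. By Lemma~\ref{LEM:correct} we have
  $x\in S^n_\infty$ and $F(x)=F(-x)$. So every basic $\BU$ problem, and
  hence every problem in $\BU$, PL-reduces to $\CH$ with piecewise
  linear densities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:approx}]
  Since $\CH\in\BU$, we have $\CHA\in\BUA$. Every problem in $\BUA$
  reduces in polynomial time to $\Pi_a$ for some $\Pi\in\BU$, and
  $\Pi_a$ reduces in polynomial time to $\CHA$ by
  Theorem~\ref{THM:exact} and Lemma~\ref{LEM:approx}.
\end{proof}

\end{document}
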